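\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\DMp}{\Delta_{M,p}}
\newcommand{\DMtwo}{\Delta_{M,2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\isom}{Isom}

\title{The parabolic region in the $L^p$-spectrum of locally symmetric
spaces with $\Q$-rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

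\begin{abstract}
We give a short proof of Weber's theorem that the $L^p$-spectrum,
$1<p<\infty$, of the Laplace-Beltrami operator on a locally symmetric
space with $\Q$-rank one contains an explicit parabolic region. The proof
combines Fatou's lemma with the fact that a self-adjoint operator has only
real eigenvalues. It applies without change to manifolds with cusps of
rank one.
\end{abstract}

\section{Introduction}

This note deals with the spectrum $\sigma(\DMp)$ of the Laplace-Beltrami
operator on $L^p(M)$, $p\in(1,\infty)$, for quotients
$M=\Gamma\backslash X$ in which
\begin{itemize}
\item[(i)] the symmetric space $X$ is of non-compact type,
\item[(ii)] the lattice $\Gamma\subset\isom^0(X)$ is arithmetic, has
  $\Q$-rank one, and acts freely.
\end{itemize}

Davies, Simon, and Taylor \cite{DST} showed that the $L^p$-spectrum of a
non-compact hyperbolic manifold with finite volume consists of a parabolic
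region and finitely many eigenvalues. Taylor \cite{Taylor} obtained upper
bounds of the same shape for more general locally symmetric spaces. The
lower bound for all spaces satisfying (i) and (ii) is due to Weber
\cite[Theorem 3.1]{Weber}: the spectrum $\sigma(\DMp)$ contains a
parabolic region $P_p$, which is determined by the rate at which the
volume decays in a cusp.

We know of two earlier proofs of this inclusion. The one in \cite{Weber}
has two steps. Approximate eigenfunctions are constructed for the points
of the boundary $\partial P_p$. The interior is then filled in by means of
the inclusion $\sigma(\Delta_{M,q})\subset\sigma(\DMp)$, $2\le q\le p$,
which is proved by Riesz-Thorin interpolation of resolvents, following
Hempel and Voigt \cite{HV}. Charalambous and Rowlett \cite{CR} take the
same two steps for conformally compact manifolds. The second proof is due
to Ji and Weber \cite{JW1}, who show that Eisenstein series are
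$L^p$-eigenfunctions for suitable parameters if $p<2$. This gives more
information and extends to higher $\Q$-rank \cite{JW2}. However, it
requires the meromorphic continuation of these series, their asymptotics
in the cusps, and a uniqueness theorem for the heat equation in $L^p$.

Our proof uses no approximate eigenfunctions, no interpolation of
resolvents, and no Eisenstein series. The idea is as follows. Let $p>2$ and
let $z\in P_p$ be non-real. Cutting off an exponential function in one
cusp, we obtain a function $u\in L^2(M)\setminus L^p(M)$ for which
$f=(\Delta-z)u$ has compact support. By self-adjointness, $u$ is the only
solution of this equation in $L^2(M)$. As $L^p(M)\subset L^2(M)$, there is
no solution in $L^p(M)$, and so $z\in\sigma(\DMp)$. With Fatou's lemma,
the same argument covers all of $P_p$ and the case $p=2$ at once.

The cut-off exponentials are not new. They and their compactly supported
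errors are the starting point of Colin de Verdi\`ere's continuation of
Eisenstein series \cite{CdV} (see also M\"uller \cite{Mueller96}), and
Weber's approximate eigenfunctions are exponentials cut off at both ends.
The comparison of the operators for two different exponents also underlies
the interpolation argument of \cite{HV,Weber}. No result of these papers
is used below.

Section \ref{sec:prelim} recalls the operators $\DMp$ and the shape of a
cusp. The theorem is stated and proved in Section \ref{sec:spectrum}, and
Section \ref{sec:cusps} carries it over to manifolds with cusps of rank
one.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heat semigroup on $L^p$-spaces}\label{sec:heat}

Let $M$ be a complete Riemannian manifold with finite volume, and let
$\Delta=-\dive\grad$. By completeness, $\Delta$ is essentially
self-adjoint on $C_c^\infty(M)$ (see \cite{Strichartz}); we write $\DMtwo$
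for its closure. The operators $\e^{-t\DMtwo}$, restricted to
$L^1\cap L^\infty$, extend to a strongly continuous contraction semigroup
$T_p(t)$ on $L^p(M)$ for each $p\in(1,\infty)$, and $T_p(t)=T_q(t)$ on
$L^p\cap L^q$ (see \cite[Theorem 1.4.1]{Davies}). By definition, $-\DMp$
is the generator of $T_p(t)$. We need three standard consequences of these
definitions.

\begin{itemize}
\item[(1)] \emph{If $u$ is smooth and $u,\Delta u\in L^2(M)$, then
  $u\in\dom(\DMtwo)$ and $\DMtwo u=\Delta u$.}

  Indeed, integration by parts shows that the adjoint of
  $\Delta|_{C_c^\infty(M)}$ maps $u$ to $\Delta u$, and this adjoint is
  $\DMtwo$.

\item[(2)] \emph{If $p\ge2$, then $\DMp$ is a restriction of $\DMtwo$}
  (cf.\ \cite[Section 2.1]{JW2}).

  Indeed, for $v\in\dom(\DMp)$ the quotients
  $\frac1t(v-T_2(t)v)=\frac1t(v-T_p(t)v)$ converge to $\DMp v$ in $L^p(M)$
  as $t\downarrow0$. Since the volume is finite, they also converge in
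  $L^2(M)$.

\item[(3)] \emph{If $\frac1p+\frac1{p'}=1$, then
  $\sigma(\DMp)=\sigma(\Delta_{M,p'})$.}

  Indeed, $T_2(t)$ is real and self-adjoint, so $T_{p'}(t)$ is the dual
  semigroup of $T_p(t)$. Hence $\Delta_{M,p'}$ is the dual operator of
  $\DMp$ (see \cite[Corollary 1.10.6]{Pazy}).
\end{itemize}

\subsection{Symmetric spaces}\label{sec:symm}

Now let $M=\Gamma\backslash X$ satisfy (i) and (ii). Thus
$\isom^0(X)=\bG(\R)^0$ for a semi-simple algebraic group $\bG$ over $\Q$
with $\Q$-rank one, and $\Gamma$ is commensurable with
$\bG(\Z)\cap\bG(\R)^0$. The manifold $M$ is complete and has finite volume.

We fix a minimal rational parabolic subgroup $\bP$ of $\bG$. Let
$\bP(\R)=N_\bP A_\bP M_\bP$ be its rational Langlands decomposition with
respect to a base point $x_0\in X$, and let $X_\bP=M_\bP\cdot x_0$ be the
boundary symmetric space. The Lie algebra $\mathfrak a_\bP$ of $A_\bP$ has
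dimension one. Under its action, the Lie algebra of $N_\bP$ splits into
the root spaces $\mathfrak g_\alpha$ of the positive $\Q$-roots
$\alpha\in\Phi^+$. Let $H\in\mathfrak a_\bP$ be the unit vector on which
these roots are positive, and put
\[
  \rho_\bP:=\frac12\sum_{\alpha\in\Phi^+}(\dim\mathfrak g_\alpha)\,\alpha,
  \qquad b:=\|\rho_\bP\|=\rho_\bP(H)>0 .
\]
The diffeomorphism $(n,m\cdot x_0,y)\mapsto n\exp(yH)\,m\cdot x_0$
identifies $N_\bP\times X_\bP\times\R$ with $X$. We quote two classical
facts about these coordinates, on which the earlier proofs rely as well.

\paragraph{Reduction theory.}
(See \cite[\S17]{Borel69} and \cite[Section III.2]{BorelJi}.) The group
$\Gamma_\bP=\Gamma\cap\bP(\R)$ lies in $N_\bP M_\bP$ and therefore acts on
the factor $N_\bP\times X_\bP$ only. The quotient
$Y=\Gamma_\bP\backslash(N_\bP\times X_\bP)$ is a compact manifold. If
$y_0$ is large enough, the Riemannian covering
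$Y\times\R=\Gamma_\bP\backslash X\to M$ embeds the \emph{cusp}
\[
  Z:=Y\times[y_0,\infty)
\]
as a closed subset of $M$.

\paragraph{The metric in horocyclic coordinates.}
(See \cite[Proposition 4.3]{Borel74}.) The metric of $X$ is the orthogonal
sum
\[
  \sum_{\alpha\in\Phi^+}\e^{-2\alpha(H)y}\,h_\alpha
  \;\oplus\; g_{X_\bP}\;\oplus\; dy^2 .
\]
Here $g_{X_\bP}$ is the metric of $X_\bP$, and $h_\alpha$ is the left
invariant form on $N_\bP$ given by a scalar product on
$\mathfrak g_\alpha$, extended by zero to the other root spaces. This
scalar product may depend on the point of $X_\bP$, but not on $y$.

\medskip
From this formula we read off that, on $Z$,
\begin{equation}\label{eq:cusp}
  \grad y=\frac{\partial}{\partial y}
  \qquad\text{and}\qquad
  d\mathrm{vol}=\e^{-2by}\,d\nu\,dy,
\end{equation}
where $\nu$ is a smooth positive density on the compact manifold $Y$. For
a smooth function $F$ of $y$ alone, it follows that
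\begin{equation}\label{eq:radial}
  \Delta F=-\e^{2by}\big(\e^{-2by}F'\big)'=-F''+2bF' .
\end{equation}

\section{$L^p$-Spectrum}\label{sec:spectrum}

With $b=\|\rho_\bP\|$, the parabolic regions of \cite{Weber} are
$P_2:=[b^2,\infty)$ and
\[
  P_p:=\left\{z\in\C:\ \re z\ge\frac{4b^2}{p}\Big(1-\frac1p\Big)
       +\frac{(\im z)^2}{4b^2(1-\frac2p)^2}\right\}\qquad(p\ne2).
\]

\begin{theorem}[Weber]\label{thm:main}
Let $X$ be a symmetric space of non-compact type, let
$\Gamma\subset\isom^0(X)$ be an arithmetic lattice with $\Q$-rank one
acting freely on $X$, and let $M=\Gamma\backslash X$. Then
\[
  P_p\subset\sigma(\DMp)\qquad\text{for every } p\in(1,\infty).
\]
\end{theorem}

We use the customary parameter $\lambda(s):=s(2b-s)=b^2-(b-s)^2$. Every
complex number equals $\lambda(s)$ for some $s=b-\delta+i\tau$ with
$\delta\ge0$ and $\tau\in\R$, and then
\begin{equation}\label{eq:lambda}
  \lambda(s)=b^2-\delta^2+\tau^2+2i\delta\tau .
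\end{equation}
For $p\ge 2$ put $d:=b(1-\frac2p)$. If $p>2$, the inequality defining
$P_p$ becomes $(d^2-\delta^2)(1+\tau^2/d^2)\ge0$ at the point
\eqref{eq:lambda}. If $p=2$, this point lies in $P_2$ exactly when
$\delta=0$. In both cases the condition is $\delta\le d$, so
\begin{equation}\label{eq:strip}
  P_p=\Big\{\lambda(s):\ \frac{2b}{p}\le\re s\le b\Big\}\qquad(p\ge2).
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ with $\chi(y)=0$ for $y\le y_0+1$
and $\chi(y)=1$ for $y\ge y_0+2$. For $s\in\C$ define $u_s\in C^\infty(M)$
by
\[
  u_s:=\chi(y)\,\e^{sy}\ \text{ on } Z,\qquad
  u_s:=0\ \text{ on } M\setminus Z .
\]
By \eqref{eq:cusp} we have
$\int_M|u_s|^p\,d\mathrm{vol}
 =\nu(Y)\int_{y_0}^\infty\chi(y)^p\,\e^{(p\re s-2b)y}\,dy$, and hence
\begin{equation}\label{eq:Lp}
  u_s\in L^p(M)\iff\re s<\frac{2b}{p}.
\end{equation}
The function $f_s:=(\Delta-\lambda(s))u_s$ vanishes outside $Z$, and on
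$Z$ formula \eqref{eq:radial} gives
\begin{equation}\label{eq:f}
  f_s=\big(2(b-s)\chi'(y)-\chi''(y)\big)\,\e^{sy}.
\end{equation}
In particular, $f_s$ is supported in the compact set
$Y\times[y_0+1,y_0+2]$.

\begin{lemma}\label{lem:unique}
Let $p\ge2$, $\re s<b$, and $\im s\ne0$. If $v\in\dom(\DMp)$ solves
$(\DMp-\lambda(s))v=f_s$, then $v=u_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:Lp}, the functions $u_s$ and $\Delta u_s=\lambda(s)u_s+f_s$
lie in $L^2(M)$. Facts (1) and (2) of Section \ref{sec:heat} therefore
show that $u_s$ and $v$ both belong to $\dom(\DMtwo)$ and that
$(\DMtwo-\lambda(s))(u_s-v)=0$. By \eqref{eq:lambda}, the number
$\lambda(s)$ is not real, so it is not an eigenvalue of the self-adjoint
operator $\DMtwo$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $P_p=P_{p'}$, fact (3) allows us to assume $p\ge2$. Suppose that
some point of $P_p$ belongs to the resolvent set of $\DMp$. By
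\eqref{eq:strip}, we can write it as $\lambda(s)$ with
$2b/p\le\re s\le b$.

Choose $s_n\to s$ with $\re s_n<b$ and $\im s_n\ne0$. For large $n$, the
resolvents $(\DMp-\lambda(s_n))^{-1}$ exist and are uniformly bounded, and
Lemma \ref{lem:unique} gives
\[
  u_{s_n}=(\DMp-\lambda(s_n))^{-1}f_{s_n}.
\]
The functions $f_{s_n}$ are bounded in $L^p(M)$ by \eqref{eq:f}, hence so
are these $u_{s_n}$. Since $u_{s_n}\to u_s$ pointwise, Fatou's lemma
yields $u_s\in L^p(M)$. This contradicts \eqref{eq:Lp}, because
$\re s\ge 2b/p$.
\end{proof}

\begin{remark}
At the non-real points of $P_p$, $p>2$, the obstruction is explicit. If
$2b/p\le\re s<b$ and $\im s\ne0$, then Lemma \ref{lem:unique} and
\eqref{eq:Lp} show that the function $f_s\in C_c^\infty(M)$ is not in the
range of $\DMp-\lambda(s)$.
\end{remark}

\section{Manifolds with cusps of rank one}\label{sec:cusps}

A \emph{manifold with cusps of rank one} (see \cite{Mueller87} and
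\cite[Section 4]{Weber}) is a complete Riemannian manifold made up of a
compact part and finitely many disjoint ends $M_1,\dots,M_k$, each
isometric to a cusp of some locally symmetric space with $\Q$-rank one.
These spaces may differ from end to end, so each $M_j$ has its own
constant $b_j=\|\rho_{\bP_j}\|$. Let $P_p^{(j)}$ be the region $P_p$
formed with $b_j$ in place of $b$. We recover \cite[Theorem 4.4]{Weber}.

\begin{theorem}[Weber]
If $M$ is a manifold with cusps of rank one and $p\in(1,\infty)$, then
\[
  \bigcup_{j=1}^kP_p^{(j)}\subset\sigma(\DMp).
\]
\end{theorem}

\begin{proof}
Section \ref{sec:spectrum} uses only that $M$ is complete, has finite
volume, and contains a closed end $Y\times[y_0,\infty)$, with $Y$ compact,
on which \eqref{eq:cusp} holds. Each $M_j$ contains such an end with
$b=b_j$. By \eqref{eq:cusp} these ends have finite volume, and their union
has relatively compact complement, so $M$ has finite volume. The proof of
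Theorem \ref{thm:main} therefore applies for each $j$.
\end{proof}

\end{document}
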